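\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{A Uniqueness Criterion for Geometric Means of Structured Positive Definite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be the set of positive definite matrices in an affine space $A_0+\cV$ of Hermitian matrices, with $A_0>0$.
A structured geometric mean of $A_1,\ldots,A_m\in\cS$, in the sense of Bini, Iannazzo, Jeuris and Vandebril,
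is a minimiser over $X\in\cS$ of
$$
\sum_{i=1}^m ||\log(A_i^{-1/2}XA_i^{-1/2})||_2^2 .
$$
We determine all $\cS$ for which this mean is unique. For any fixed $m\ge2$, every $m$-tuple has exactly one mean if and only if
$$
VA_0^{-1}V\in\cV\quad\mbox{for all }V\in\cV .
$$
When this condition fails, the mean cannot even be chosen to depend continuously on the data, although it remains unique for almost all data.
In particular, uniqueness fails for Toeplitz matrices of every order $n\ge3$, for all non-trivial band structures,
and for correlation matrices, already for two matrices.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec1}}

In \cite{bijv}, Bini, Iannazzo, Jeuris and Vandebril introduced a geometric mean that preserves the structure of the matrices being averaged.
Let $\PP_n$ be the cone of positive definite $n\times n$ matrices, equipped with the Riemannian distance
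$$
\delta(A,B)=||\log(A^{-1/2}BA^{-1/2})||_2 ,
$$
where $||.||_2$ is the Frobenius norm. Given $A_1,\ldots,A_m\in\PP_n$, the function
\be\label{cost}
f(X)=\sum_{i=1}^m\delta^2(X,A_i)
\ee
has exactly one minimiser over $\PP_n$, the Karcher mean \cite{moakher,bh}.
The Karcher mean of Toeplitz matrices is in general not Toeplitz, and that of band matrices is not banded.
This is a drawback in applications such as radar signal processing \cite{aby}, where the Toeplitz form expresses stationarity of the signal.
The remedy proposed in \cite{bijv} is to minimise (\ref{cost}) over the structured matrices only.

By a \textit{structure} we will mean a set
$$
\cS=(A_0+\cV)\cap\PP_n ,
$$
where $A_0\in\PP_n$ and $\cV$ is a real linear space of Hermitian matrices.
This covers linear structures, real or complex, such as Toeplitz and band matrices, and also affine ones, such as correlation matrices.
A \textit{structured mean} of $A_1,\ldots,A_m\in\cS$ is a global minimiser of $f$ over $\cS$.

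It is shown in \cite{bijv} that a structured mean always exists, and that it is unique when $\cS$ is geodesically convex.
An example given there shows that there are sets on which the minimiser is not unique.
Neither fact decides the case of Toeplitz matrices, which is the main application and is not geodesically convex.
To our knowledge, uniqueness has remained open for this and the other standard structures that are not geodesically convex.

There is a classical theorem that deduces convexity from uniqueness.
By a result of Bunt and Motzkin, a closed subset of Euclidean space in which every point of the space has a unique nearest point is convex
(see \cite{deutsch}, Chapter 12).
It does not apply here, for two reasons. Our data are confined to $\cS$ itself.
Moreover, the theorem is false in negative curvature, as a horocycle in the hyperbolic plane shows.

Our main result, stated in Section \ref{sec3}, settles the uniqueness problem for every structure and every number of matrices.
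The structured mean is unique for all data precisely when $A_0^{-1/2}\cV A_0^{-1/2}$ is closed under squaring, that is, when it is a Jordan algebra.
In that case it coincides with the Karcher mean.
Thus, on every structure for which the constraint makes a difference, there are data with more than one mean.

Spaces closed under squaring are familiar in statistics. They are the quadratic subspaces of Seely \cite{seely},
and Jensen \cite{jensen} showed that they describe the Gaussian models that are linear in both the covariance matrix and its inverse.
Those results are not needed below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec2}}

The Hermitian matrices carry the inner product $\trace(XY)$, and $\pi$ denotes the orthogonal projection onto $\cV$.
A structure $\cS$ is a convex open subset of the affine space $A_0+\cV$, and it is a closed subset of $\PP_n$.

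The geodesic from $A$ to $B$ in $\PP_n$ is
$$
A\,\#_t\,B=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\qquad 0\le t\le1 .
$$
A set is \textit{geodesically convex} if it contains the geodesic between any two of its points.
We use the following properties of $\delta$ (\cite{bhatia2}, Chapter 6):
\begin{itemize}
\item closed balls are compact;
\item $\delta$ is invariant under inversion and under congruences $X\mapsto CXC^*$ with $C$ invertible;
\item $\delta(A,B)=||\log A-\log B||_2$ if $A$ and $B$ commute;
\item the semiparallelogram law holds:
\be\label{semi}
\delta^2(X\,\#_{1/2}\,Y,A)\le\frac{\delta^2(X,A)+\delta^2(Y,A)}{2}-\frac{\delta^2(X,Y)}{4}.
\ee
\end{itemize}
Existence of structured means follows from the first property.

Let $\lambda_1\ge\ldots\ge\lambda_n$ denote eigenvalues in decreasing order.
For $A,B\in\PP_n$, the vector $(\log\lambda_j(AB))_j$ is majorised by $(\log\lambda_j(A)+\log\lambda_j(B))_j$ (\cite{bhatia1}, Section III.4).
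Since $x\mapsto x^2$ is convex, this gives
\be\label{major}
\delta^2(Y,A)\le\sum_{j=1}^n\left(\log\lambda_j(A)+\log\lambda_j(Y^{-1})\right)^2 .
\ee

If $\varphi$ is strictly convex on an interval, then $X\mapsto\trace\varphi(X)$ is strictly convex on the Hermitian matrices with spectrum in that interval.
We also need the following consequence of the convexity of $x\log x$: for $A\ge0$ with trace $\tau$,
\be\label{entropy}
\trace(A\log A)\ge\tau\log(\tau/n).
\ee

The derivative of $X\mapsto\delta^2(X,A)$ in the direction $V$ equals $-2\trace(VL_X(A))$, where
$$
L_X(A)=X^{-1/2}\log(X^{-1/2}AX^{-1/2})X^{-1/2}.
$$
Hence $X\in\cS$ is a \textit{stationary point} of $f$ on $\cS$ if and only if
\be\label{stat}
\sum_{i=1}^m\pi L_X(A_i)=0 .
\ee

The next Lemma allows us to solve (\ref{stat}) for one of the data.
It is an instance of Legendre duality (\cite{rockafellar}, Section 26).
For correlation matrices and $X=I$ it gives the parametrisation of Archakov and Hansen \cite{ah}; see \cite{zwiernik} for more general versions.

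\begin{lemma}\label{lem1}
For every $X\in\cS$ and $U\in\cV$ there is exactly one $A\in\cS$ with $\pi L_X(A)=U$.
This $A$ depends continuously on $(X,U)$.
\end{lemma}
\textit{Proof.}
Suppose first that $X=I$, so that the equation reads $\pi(\log A)=U$. The function
$$
g(A)=\trace(A\log A-A-UA)
$$
is continuous and strictly convex on the set of positive semidefinite matrices in $I+\cV$.
By (\ref{entropy}) it tends to infinity with $\trace A$, so it has a unique minimiser.

Along the segment $A_t=(1-t)A+tI$, the derivative of $g$ is $\trace[(I-A)(\log A_t-U)]$.
Each zero eigenvalue of $A$ contributes $\log t$ to this expression, and the remaining terms stay bounded as $t\downarrow0$.
A singular $A$ is therefore not the minimiser.
It follows that $g$ has exactly one stationary point in $\cS$, and the condition for stationarity is $\pi(\log A)=U$.

The derivative of $A\mapsto\pi(\log A)$ is an invertible operator on $\cV$, because for $0\neq V\in\cV$
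$$
\frac{d}{dt}\Big|_{t=0}\trace[V\log(A+tV)]=\int_0^\infty||(A+sI)^{-1/2}V(A+sI)^{-1/2}||_2^2\,ds>0 .
$$

For general $X$, write $Z'=X^{-1/2}ZX^{-1/2}$. Then $\trace(VL_X(A))=\trace(V'\log A')$,
and $A'$ ranges over a structure that contains $I$ and has direction space $\{V':V\in\cV\}$.
By the case just treated, $A\mapsto\pi L_X(A)$ is a bijection from $\cS$ onto $\cV$ with invertible derivative.
Continuity in $(X,U)$ follows from the implicit function theorem.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result\label{sec3}}

\begin{theorem}\label{th1}
Let $\cS=(A_0+\cV)\cap\PP_n$ be a structure, and fix an integer $m\ge2$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Every $m$-tuple in $\cS$ has exactly one structured mean.
\item[(b)] There is a continuous map $\cS^m\to\cS$ that assigns to every $m$-tuple one of its structured means.
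\item[(c)] For every $m$-tuple in $\cS$, every stationary point of $f$ on $\cS$ is a structured mean.
\item[(d)] $VA_0^{-1}V\in\cV$ for all $V\in\cV$.
\item[(e)] $\cS$ is geodesically convex.
\end{itemize}
\end{theorem}

Condition (d) does not involve $m$. We may thus say that \textit{uniqueness holds on} $\cS$ without specifying the number of matrices.

When uniqueness holds, the structured mean $X$ is the Karcher mean.
Indeed, differentiating $X\,\#_t\,A_i\in\cS$ at $t=0$ shows that $XL_X(A_i)X\in\cV$.
The matrix $N=\sum_iL_X(A_i)$ therefore satisfies $XNX\in\cV$, while $N\perp\cV$ by (\ref{stat}).
Hence $\trace(XNXN)=0$, and so $N=0$, which is the equation that characterises the Karcher mean \cite{moakher,bh}.

For the standard structures, condition (d) can be checked by inspection.

\begin{corollary}\label{co1}
The following statements are valid for real as well as for complex matrices.
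\begin{itemize}
\item[(i)] On the $n\times n$ Toeplitz matrices, uniqueness holds if and only if $n\le2$.
\item[(ii)] On the block Toeplitz matrices with at least two block rows and blocks of size at least $2\times2$, uniqueness fails.
\item[(iii)] On the matrices whose off-diagonal entries vanish outside the edges of a given graph,
uniqueness holds if and only if every connected component of the graph is complete.
In particular, it fails for band matrices of half-bandwidth $b$ with $1\le b\le n-2$.
\item[(iv)] Uniqueness fails on every norm-bounded structure with more than one point.
In particular, it fails for correlation matrices and for density matrices of order $n\ge2$.
\end{itemize}
\end{corollary}
\textit{Proof.}
In (i)--(iii) we take $A_0=I$. Let $S$ denote the upper shift matrix of the appropriate size.

(i) The square of a Hermitian $2\times2$ matrix with constant diagonal has constant diagonal.
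For $n\ge3$, the diagonal of $(S+S^*)^2$ is $(1,2,\ldots,2,1)$.

(ii) Let $B$ be a real non-normal block. The first and last diagonal blocks of $(S\otimes B+S^*\otimes B^*)^2$ are $BB^*$ and $B^*B$, which differ.

(iii) If all components are complete, then $\cV$ consists of all block diagonal matrices with the corresponding blocks, and is closed under squaring.
Otherwise there is a path $i,j,l$ whose endpoints are distinct and not adjacent. The adjacency matrix $V$ of this path lies in $\cV$, and $(V^2)_{il}=1$.

(iv) If (d) holds and $0\neq V\in\cV$, then $\cS$ contains the unbounded ray $A_0+tVA_0^{-1}V$, $t\ge0$.
\qed

Since inversion is an isometry, (iii) also applies when the zeros are imposed on the inverse matrices, as in Gaussian graphical models.

One should not expect to find multiple means by sampling data at random, nor among matrices that are close to each other.

\begin{theorem}\label{th2}
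Let $\cS$ be any structure.
\begin{itemize}
\item[(i)] For fixed $A_2,\ldots,A_m\in\cS$, the structured mean is unique for Lebesgue almost every $A_1\in\cS$.
\item[(ii)] If $\delta(A_i,A_j)\le1/2$ for all $i,j$, then the structured mean is unique.
\end{itemize}
\end{theorem}
\textit{Proof.}
(i) Let $v(A_1)$ be the minimum of $f$ over $\cS$. By the triangle inequality, $\sqrt v$ is 1-Lipschitz with respect to $\delta$.
So $v$ is locally Lipschitz, and by Rademacher's theorem it is differentiable almost everywhere.
Let $A_1$ be a point of differentiability, and let $X$ be a structured mean. The function
$$
A\mapsto\delta^2(A,X)+\sum_{i\ge2}\delta^2(A_i,X)-v(A)
$$
is non-negative on $\cS$ and vanishes at $A_1$. The gradient of $v$ at $A_1$ thus equals $-2\pi L_{A_1}(X)$.
By Lemma \ref{lem1}, this determines $X$.

(ii) A structured mean $X$ satisfies $f(X)\le f(A_1)<m/4$. Hence $\delta(X,A_i)<1/2$ for some $i$, and $\delta(X,A_j)<1$ for all $j$.
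All structured means therefore lie in the convex set $\{X\in\cS:X<eA_j\mbox{ for all }j\}$.
On this set
$$
f(X)=\sum_j\trace\log^2(A_j^{-1/2}XA_j^{-1/2})
$$
is strictly convex in the ordinary sense, because $\log^2x$ is strictly convex on $(0,e)$.
\qed

The proof of Theorem \ref{th1} occupies Sections \ref{sec5} to \ref{sec7}.
It contains a topological step and does not exhibit data with several means, so we first give an explicit example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Toeplitz matrices with more than one mean\label{sec4}}

Write $T(a,b,c)$ for the real symmetric $3\times3$ Toeplitz matrix with first row $(a,b,c)$. We show that the two matrices
\be\label{pair}
A_\pm=\left(\begin{array}{ccc}1&\pm\beta&0\\ \pm\beta&1&\pm\beta\\0&\pm\beta&1\end{array}\right),
\qquad \beta>0,\quad 0<1-2\beta^2\le e^{-24},
\ee
have more than one mean, both among real and among Hermitian Toeplitz matrices.

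Congruence with $\diag(1,-1,1)$ interchanges $A_+$ and $A_-$, and complex conjugation fixes them.
Both operations preserve $\delta$ and the Toeplitz structure.
A unique mean would be invariant under both, and so would have the form $T(a,0,c)$.
It suffices to find a real Toeplitz matrix at which $f$ is smaller than at all matrices of that form.

In the orthonormal basis $(e_1+e_3)/\sqrt2$, $e_2$, $(e_1-e_3)/\sqrt2$,
$$
T(a,b,c)=\left(\begin{array}{cc}a+c&\sqrt2\,b\\ \sqrt2\,b&a\end{array}\right)\oplus(a-c).
$$
Put $\sqrt2\,\beta=\tanh\ell$ and $\gamma=\log\cosh\ell$. Then $1-2\beta^2=e^{-2\gamma}$, so that $\ell\ge\gamma\ge12$, and
$$
A_\pm=e^{-\gamma}\exp(\pm\ell\sigma)\oplus1,\qquad\sigma=\left(\begin{array}{cc}0&1\\1&0\end{array}\right).
$$
We will twice use the identity
\be\label{minr}
\min_r\left(2(r+x)^2+(r+y)^2\right)=\frac23(x-y)^2 .
\ee

Consider first $X=T(a,0,c)>0$. In the new basis we can write $X=e^r\diag(e^{-u},e^u,e^z)$.
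Here $z<u+\log2$, because $a-c<2a$.
The eigenvalues of $X^{-1}A_\pm$ are $e^{-r-\gamma+w}$, $e^{-r-\gamma-w}$ and $e^{-r-z}$, where $w\ge0$ and $\cosh w=\cosh u\cosh\ell$.
By (\ref{minr}),
$$
f(X)/2\ge2w^2+\frac23(\gamma-z)^2 .
$$
Since $\cosh(\ell+s)\le e^s\cosh\ell$ for $s\ge0$, we have $w\ge\ell+\log\cosh u$. Consequently,
\beas
f(X)/2&\ge&2\ell^2+4\gamma\log\cosh u+\frac23\gamma^2-\frac43\gamma(u+\log2)\\
&\ge&2\ell^2+\frac23\gamma^2-\frac43\gamma\log\frac{64}{27}.
\eeas
The second line uses $\cosh^3u\ge(27/32)e^u$, which is the arithmetic-geometric mean inequality for the numbers $e^u/4$, $e^u/4$ and $e^{-u}/2$.

Now let $v=(\gamma+\log2)/4$ and $\kappa=\log\cosh v$, and consider the Toeplitz matrices
$$
Y=e^r\,T(1,2^{-1/2}\tanh v,0)=e^r\left(e^{-\kappa}\exp(v\sigma)\oplus1\right).
$$
They commute with $A_\pm$, and
$$
f(Y)/2=2\ell^2+2v^2+2(r+\gamma-\kappa)^2+r^2 .
$$
From $v-\log2\le\kappa\le v\le\gamma$ we get $0\le\gamma-\kappa\le3v$. For the best choice of $r$, (\ref{minr}) gives
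$$
f(Y)/2\le2\ell^2+8v^2=2\ell^2+\frac12(\gamma+\log2)^2 .
$$

Finally, $\log2<0.7$ and $(4/3)\log(64/27)<1.16$. Therefore
$$
\frac{f(X)-f(Y)}{2}\ge\frac{\gamma^2}{6}-1.86\,\gamma-0.245 ,
$$
which is positive for $\gamma\ge12$. So no matrix $T(a,0,c)$ is a mean of the pair (\ref{pair}), and the mean is not unique.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th1}\label{sec5}}

All five statements are true if $\cV=\{0\}$, so we assume $\cV\neq\{0\}$.
A congruence with $A_0^{-1/2}$ reduces the Theorem to the case $A_0=I$, which we assume from now on.
Condition (d) then says that $V^2\in\cV$ for all $V\in\cV$.

We begin with the elementary implications.

(d) $\Rightarrow$ (e).
By polarisation, $\cV$ is closed under the product $V\circ W=VW+WV$. It therefore contains all positive integer powers of its elements, as well as
$$
2VWV=V\circ(V\circ W)-V^2\circ W .
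$$
Let $A=I+V$ and $B=I+W$ lie in $\cS$. For real $t$, the matrix $A^t-I$ is a real polynomial in $V$ without constant term, so $A^t\in\cS$.
Also,
$$
ABA=I+2V+V^2+W+V\circ W+VWV\in\cS .
$$
The geodesic $A\,\#_t\,B$ is built from these two operations, and so lies in $\cS$.

(e) $\Rightarrow$ (a).
If $X\neq Y$ were both structured means, (\ref{semi}) would give $f(X\,\#_{1/2}\,Y)<f(X)$.

(a) $\Rightarrow$ (b).
The mean $X$ satisfies $\delta^2(X,A_1)\le f(X)\le f(A_1)$.
Along a sequence of $m$-tuples that converges in $\cS^m$, the means therefore stay in a compact subset of $\cS$.
Every limit point is a mean of the limiting tuple, and there is only one such mean.

The implication (b) $\Rightarrow$ (c) is contained in the following Proposition, proven in Section \ref{sec6}.

\begin{proposition}\label{prop1}
If (b) holds, then for every $m$-tuple in $\cS$ the function $f$ has exactly one stationary point on $\cS$, namely the selected mean.
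\end{proposition}

For (c) $\Rightarrow$ (d), we let one of the data approach the boundary of the cone, while keeping $I$ stationary.
This is done in Section \ref{sec7}, with the following outcome.

\begin{proposition}\label{prop2}
Assume (c). Let $V\in\cV$ have a positive largest eigenvalue, with eigenspace $K$.
Then $\cV$ contains a non-zero positive semidefinite matrix whose range lies in $K$.
\end{proposition}

To deduce (d), let $V$ and $K$ be as in Proposition \ref{prop2}.
Among the non-zero positive semidefinite elements of $\cV$ with range in $K$, choose $W$ of least rank.
Applying the Proposition to $W$, we obtain another such element whose range lies in the top eigenspace of $W$.
By minimality of the rank, this eigenspace is the whole range of $W$.
Thus $W$ is a multiple of an orthogonal projector, and $\cV$ contains a projector $P\neq0$ with range in $K$.

We now show that $V^2\in\cV$ for all $V\in\cV$, by induction on the rank of $V$. The case $V=0$ is trivial.
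Otherwise, replacing $V$ by $-V$ if necessary, we may assume that its largest eigenvalue $\lambda$ is positive.
With $P$ as above, the matrix $V'=V-\lambda P$ lies in $\cV$, has smaller rank than $V$, and satisfies $V'P=PV'=0$. Hence
$$
V^2=V'^2+\lambda^2P\in\cV .
$$
Theorem \ref{th1} is thereby reduced to the two Propositions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stationary points of $f$\label{sec6}}

This Section contains the proof of Proposition \ref{prop1}.
The passage from a continuous choice of minimisers to a global conclusion is modelled on the use of Brouwer's fixed point theorem
in the theory of Chebyshev sets \cite{deutsch}.
Here we use invariance of domain: a continuous injective map from an open subset of ${\mathbb R}^N$ into ${\mathbb R}^N$ has open image.

Fix $A_2,\ldots,A_m\in\cS$, and let $\mu(A)$ be the mean assigned by (b) to the tuple $(A,A_2,\ldots,A_m)$.
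By Lemma \ref{lem1}, for every $X\in\cS$ there is exactly one $A_1\in\cS$ for which (\ref{stat}) holds. Call it $\alpha(X)$.
Both $\mu$ and $\alpha$ are continuous maps from $\cS$ to itself.

A structured mean is a stationary point, so
\be\label{section}
\alpha(\mu(A))=A\quad\mbox{for all }A\in\cS .
\ee
In particular $\mu$ is injective. Since $\cS$ is open in $I+\cV$, invariance of domain shows that $\mu(\cS)$ is open in $\cS$.
On the other hand, (\ref{section}) implies
$$
\mu(\cS)=\{X\in\cS:\mu(\alpha(X))=X\},
$$
and this set is closed in $\cS$. As $\cS$ is connected, we conclude that $\mu(\alpha(X))=X$ for all $X\in\cS$.

Now let $X$ be any stationary point for the tuple $(A_1,\ldots,A_m)$. Then $A_1=\alpha(X)$, and so $X=\mu(A_1)$.
This proves Proposition \ref{prop1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Behaviour of $f$ for nearly singular data\label{sec7}}

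It remains to prove Proposition \ref{prop2}.
Scale $V$ so that its largest eigenvalue is 1. Let $\Pi$ be the projector on the corresponding eigenspace $K$, and let $k=\dim K$.
We suppose that no non-zero positive semidefinite element of $\cV$ has its range in $K$, and derive a contradiction with (c).

Under this supposition there are constants $0<\theta<1$ and $C>0$ such that
\be\label{theta}
\trace(A\Pi)\le\theta\trace A+C\quad\mbox{for all }A\in\cS .
\ee
Otherwise we could find $A^{(j)}\in\cS$ with $\trace(A^{(j)}\Pi)>(1-1/j)\trace A^{(j)}+j$, for all $j\ge2$.
Then $\trace A^{(j)}\to\infty$. Any limit point $W$ of $(A^{(j)}-I)/\trace A^{(j)}$ would be a positive semidefinite element of $\cV$
with $\trace W=\trace(W\Pi)=1$, and its range would lie in $K$.

For $t\ge0$, define
$$
B_t=I-(1-e^{-t})V .
$$
On $K$ this matrix equals $e^{-t}I$. Every other eigenvalue $\lambda<1$ of $V$ gives an eigenvalue of $B_t$ between $1$ and $1-\lambda>0$.
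Hence $B_t\in\cS$, it commutes with $\Pi$, and
\be\label{logB}
\log B_t=-t\Pi+E_t,\qquad\sup_{t\ge0}||E_t||_2<\infty .
\ee

Let $R\ge2$ be a large parameter. By Lemma \ref{lem1} there is a matrix $A\in\cS$, depending on $R$, with
\be\label{balance}
\pi(\log A+\log B_R)=0 .
\ee
We take as data the $m$-tuple $(A,B_R,I,\ldots,I)$, so that
$$
f(X)=\delta^2(X,A)+\delta^2(X,B_R)+(m-2)\,\delta^2(X,I).
$$
By (\ref{balance}), $I$ is a stationary point. By (c),
\be\label{Imin}
f(X)\ge f(I)\quad\mbox{for all }X\in\cS .
\ee
In the rest of this Section, the constants implied by $O(.)$ depend only on $\cS$, $V$ and $m$.

\medskip
\textit{The largest eigenvalue of $A$.} We claim that
\be\label{top}
\log\lambda_1(A)\le\theta R+O(1).
\ee
Put $\tau=\trace A$. Since $A-I\in\cV$, equations (\ref{balance}), (\ref{logB}) and (\ref{theta}) give
\beas
\trace[(A-I)\log A]&=&R\,\trace[(A-I)\Pi]-\trace[(A-I)E_R]\\
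&\le&\theta R\tau+O(R)+O(\tau).
\eeas
By (\ref{entropy}) and $\trace\log A\le\tau$, the left-hand side is at least $\tau(\log\tau-\log n-1)$.
If $\tau\ge R$, division by $\tau$ yields $\log\tau\le\theta R+O(1)$.
If $\tau<R$, the same bound holds because $\log R\le\theta R+O(1)$.
As $\lambda_1(A)\le\tau$, (\ref{top}) follows.

\medskip
\textit{The smallest eigenvalue of $A$.} Write $\lambda_n(A)=e^{-s}$. We claim that $s\le O(R)$, and may assume $s>R$.
Consider
$$
X=(1-e^{-R})A+e^{-R}I\in\cS .
$$
To each eigenvalue $a$ of $A$ corresponds an eigenvalue $x\ge e^{-R}$ of $X$ that lies between $a$ and $1$.
By (\ref{top}), $\delta(X,I)=O(R)$, and then also $\delta(X,B_R)=O(R)$.
Furthermore, $|\log(x/a)|\le|\log a|$ for every $a$. For $a=e^{-s}$ we have $x\le2e^{-R}$, which gives the better bound
$$
0\le\log(x/a)\le s-R+\log2\le s-R/2 .
$$
Therefore $\delta^2(X,A)-\delta^2(I,A)\le(s-R/2)^2-s^2$, and (\ref{Imin}) yields
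$$
0\le f(X)-f(I)\le-sR+O(R^2).
$$
This proves the claim. Together with (\ref{top}) it shows that
\be\label{size}
\delta(I,A)=O(R).
\ee

\medskip
\textit{Comparison of $I$ with $B_t$.} Let $0\le t\le R$ and $Y=\exp(-t\Pi)$.
The matrix $Y$ need not lie in $\cS$, but $\delta(B_t,Y)=O(1)$ by (\ref{logB}).
By (\ref{logB}) and (\ref{size}), the distance from $Y$ to each of the data is $O(R)$. The triangle inequality thus gives
$$
f(B_t)=f(Y)+O(R).
$$
We estimate the terms of $f(Y)$ separately. Clearly $\delta^2(Y,I)=kt^2$. By (\ref{logB}),
$$
\delta^2(Y,B_R)-\delta^2(I,B_R)=kt^2-2ktR+O(R).
$$
The $k$ largest eigenvalues of $Y^{-1}$ equal $e^t$ and the others equal 1. So (\ref{major}) and (\ref{top}) give
$$
\delta^2(Y,A)-\delta^2(I,A)\le kt^2+2t\sum_{j=1}^k\log\lambda_j(A)\le kt^2+2\theta ktR+O(R).
$$
Adding up,
\be\label{gain}
f(B_t)-f(I)\le mkt^2-2(1-\theta)ktR+O(R).
\ee
For $t=(1-\theta)R/m$, the right-hand side equals $-k(1-\theta)^2R^2/m+O(R)$, which is negative for large $R$.
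This contradicts (\ref{Imin}). Proposition \ref{prop2} is proven, and with it Theorem \ref{th1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remark}

The example in Section \ref{sec4} relies on a symmetry between the two data, but unequal weights do not restore uniqueness.
Theorem \ref{th1} holds for
$$
f(X)=\sum_{i=1}^mw_i\,\delta^2(X,A_i),
$$
with any fixed positive weights of sum 1.
Sections \ref{sec5} and \ref{sec6} only require the weights to be inserted.
In Section \ref{sec7}, one defines $A$ by $\pi(w_1\log A+w_2\log B_R)=0$.
The bound (\ref{top}) becomes $\log\lambda_1(A)\le(w_2/w_1)\theta R+O(1)$, the bound (\ref{size}) is unchanged, and (\ref{gain}) becomes
$$
f(B_t)-f(I)\le kt^2-2w_2(1-\theta)ktR+O(R).
$$
This is negative for $t=w_2(1-\theta)R$ and large $R$.

%------------------------------------------------------------- BIBLIOGRAPHY
\end{document}
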